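\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ot}[1]{\widetilde{#1}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\len}{\mathrm{Len}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\cro}{\mathrm{cr}}

\title{Weakly bounded classes on projective varieties\\ and on nonpositively curved manifolds}
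\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In every dimension at least two, we construct a smooth complex projective variety whose canonical class is ample and weakly bounded, but not bounded.
Hence the K\"ahler class of a K\"ahler hyperbolic manifold need not be bounded, which answers a question of Ascari and Milizia.
We also show that Gromov's conjecture on bounded primitives of $2$-forms fails for closed nonpositively curved manifolds in every dimension at least four.
\end{abstract}

\section{Introduction}

Let $G$ be a group and let $A=\bZ$ or $\bR$.
Classes in $H^2(G;A)$ are represented by functions $\alpha:G^2\to A$ satisfying
\[\alpha(h,k)-\alpha(gh,k)+\alpha(g,hk)-\alpha(g,h)\ =\ 0.\]
A class is \textbf{bounded} if some representative has bounded image.
It is \textbf{weakly bounded} if some representative $\alpha$ is such that $\alpha(G,h)$ is bounded for each fixed $h\in G$.
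If $M$ is a connected manifold, we regard $H^2(\pi_1(M);A)$ as a subgroup of $H^2(M;A)$.

Neumann and Reeves \cite{NR96,NR97} asked whether the two notions agree for finitely generated groups.
Frigerio and Sisto \cite{FS} found a counterexample that is not finitely presented.
Ascari and Milizia \cite{AM} then found one which is CAT(0) and of type F, and thereby disproved a conjecture of Gromov recalled below.
Their group is the fundamental group of a $2$-dimensional complex, so their class has square zero.
They observed that this rules out its use as a K\"ahler class, and asked whether the K\"ahler class of a K\"ahler hyperbolic manifold is always bounded.

\medskip

Our main result is the following.

\begin{thm}\label{thm:main}
For every $n\ge 2$ there is a smooth complex projective variety $X$ of dimension $n$ with the following properties:
\begin{enumerate}
\item The canonical bundle $K_X$ is ample;
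\item The class $c_1(K_X)$ lies in $H^2(\pi_1(X);\bZ)$, and it is weakly bounded but not bounded.
\end{enumerate}
\end{thm}

We also strengthen the CAT(0) and finiteness properties in the main theorem of \cite{AM}.

\begin{thm}\label{thm:npc}
For every $n\ge 4$ there is a closed Riemannian $n$-manifold $M$ of nonpositive sectional curvature such that $H^2(\pi_1(M);\bZ)$ contains a class which is weakly bounded but not bounded.
\end{thm}

\begin{rmk}
Both ranges of dimensions are optimal.
On a closed hyperbolic surface every class of degree two is bounded.
For fundamental groups of compact orientable $3$-manifolds, weakly bounded integral classes of degree two are bounded \cite{FS}, and the non-orientable case follows by transfer from a double cover.
In higher degrees the gap between the two notions is easier to exhibit: see \cite{FS}, and the recent work of Maruyama \cite{Mar} on foliated sphere bundles.
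\end{rmk}

\subsection*{Outline of the proof}
We construct a projective variety $V$ with morphisms $u,z_0,\dots,z_7$ to an elliptic curve, subject to the relation
\begin{equation}\label{eq:sum}
z_0\ =\ z_1+\dots+z_7.
\end{equation}
Our class is the pull-back of the class of the Poincar\'e bundle under $(u,z_0)$.
It is weakly bounded as soon as the signed area swept out by $u$ and $z_0$ along a null-homotopic loop is at most linear in the length of the loop.

Each $z_k$ comes from a map to the moduli space of six points on the sphere.
A suitable quotient of the fundamental group of this space is relatively hyperbolic, and this is our source of linear area estimates.
None of these estimates applies to $u$ itself.
However, on $\pi_1(V)$ we can write $u=q_1+q_2$, where $q_1$ and $q_2$ are Lipschitz functions rather than homomorphisms, so that the estimate holds for $(q_1,z_0)$ and for $(q_2,z_k)$ with $k\ge1$.
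Relation \eqref{eq:sum} lets us add up these eight inequalities.
The same relation produces surfaces of bounded complexity on which the class takes arbitrarily large values.
Theorem \ref{thm:main} then follows by cutting with hypersurfaces.
Theorem \ref{thm:npc} has a separate, elementary proof.

From \cite{AM} we take the overall strategy: a linear isoperimetric inequality on one side, and surfaces made of cylinders of growing degree on the other.
Equations such as \eqref{eq:sum} were used by Dimca, Papadima and Suciu \cite{DPS} to build projective groups with exotic finiteness properties.
Other debts are indicated where they occur.

\subsection*{Motivation and applications}

\paragraph{Bounded primitives and K\"ahler hyperbolicity}
A closed form on a closed Riemannian manifold is \textbf{$\ot d$(bounded)} if its lift to the universal cover has a primitive of bounded norm.
A compact K\"ahler manifold is \textbf{K\"ahler hyperbolic} if it has a $\ot d$(bounded) K\"ahler form \cite{Gro91}.
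Forms representing bounded classes are $\ot d$(bounded) \cite{Sik}, and Gromov conjectured the converse for $2$-forms \cite{Gro93}.
K\k{e}dra \cite{Ked} raised the issue for symplectic forms.
By the Aubin--Yau theorem an ample canonical class contains a K\"ahler--Einstein form, so Theorem \ref{thm:main} and Lemma \ref{lem:dictionary} below answer the question of \cite{AM} as follows.

\begin{cor}
For every $n\ge2$ there is a compact K\"ahler--Einstein manifold of complex dimension $n$ whose K\"ahler form is $\ot d$(bounded), but whose K\"ahler class is not represented by any bounded singular cocycle.
\end{cor}

\begin{rmk}
The varieties that we construct are not aspherical, and they carry other K\"ahler classes which are bounded (Remark \ref{rmk:limits}).
We do not know whether there is an aspherical example, or a K\"ahler hyperbolic manifold with no bounded K\"ahler class at all.
\end{rmk}

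\paragraph{Nonpositive curvature}
Gromov suggested that his conjecture might need additional assumptions on the fundamental group.
The aspherical counterexamples of \cite{AM} come from the reflection group trick, and no curvature condition is established for them.
By Theorem \ref{thm:npc}, the conjecture remains false under the assumption of nonpositive sectional curvature.

\paragraph{Quasi-isometrically trivial central extensions}
A central extension of a finitely generated group by $\bZ$ is quasi-isometrically trivial exactly when its Euler class is weakly bounded \cite{NR96,FS}.
Thus quasi-isometrically trivial extensions with unbounded Euler class exist over the fundamental group of a smooth projective surface, and over that of a closed nonpositively curved $4$-manifold.

\paragraph{Structure of the paper}
Section \ref{sec:prelim} collects criteria for weak boundedness.
In Section \ref{sec:example} we construct $V$ and study its class.
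Theorem \ref{thm:main} is deduced in Section \ref{sec:kahler}, and Theorem \ref{thm:npc} is proved in Section \ref{sec:npc}.

\section{Bounded classes and isoperimetric inequalities}\label{sec:prelim}

\paragraph{Groups and manifolds}
Boundedness and weak boundedness are preserved by sums and by pull-backs along homomorphisms.
We will use the following dictionary.

\begin{lemma}\label{lem:dictionary}
Let $M$ be a closed connected Riemannian manifold, let $x\in H^2(\pi_1(M);\bZ)$, and let $x_\bR$ be the corresponding real class.
\begin{enumerate}[label=(\roman*)]
\item $x$ is bounded, or weakly bounded, if and only if $x_\bR$ is.
\item $x$ is bounded if and only if $x_\bR$ is represented by a bounded singular cocycle on $M$.
\item $x$ is weakly bounded if and only if $x_\bR$ is represented by a $\ot d$(bounded) form.
\end{enumerate}
\end{lemma}

Part (i) is in \cite{FS}, part (ii) follows from Gromov's mapping theorem \cite{Gro82}, and for (iii) see \cite{FS,Mil}.
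We recall the formulas behind (iii).
Let $\{\phi_g\}$ be an equivariant partition of unity on $\ot M$ with compact supports.
The class of a cocycle $\alpha$ is represented by a form whose lift has the primitive $\sum_{g,h}\alpha(g,h)\,\phi_g\,d\phi_{gh}$, and only finitely many $h$ contribute to this sum.
Conversely, if $\beta$ is a bounded primitive and $\gamma_h$ is a path from a basepoint $o$ to $ho$, then $(g,h)\mapsto\int_{g\gamma_h}\beta-\int_{\gamma_h}\beta$ is a weakly bounded representative.

By (ii), for every bounded class $x$ there is a constant $L$ such that
\begin{equation}\label{eq:surface}
|\langle\psi^*x,[\Sigma]\rangle|\ \le\ L\,\|\Sigma\|
\end{equation}
for every closed oriented surface $\Sigma$ and every continuous map $\psi:\Sigma\to M$.
Here $\|\Sigma\|$ is the simplicial volume, which is multiplicative under finite covers.

\paragraph{The area function}
Throughout the paper, $\zeta=e^{2\pi i/3}$.
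For $v,w\in\bC$, we write $\det(v,w)$ for the real determinant in the basis $(1,\zeta)$.

Let $G$ be a finitely generated group and $S\subseteq G$ a finite set.
An \textbf{$S$-path} is a sequence $\sigma=(g_0,\dots,g_k)$ with all $g_{i-1}^{-1}g_i$ in $S$.
Its length is $\len(\sigma)=k$, and it is a \textbf{circuit} if $g_0=g_k$.
Given functions $f,y:G\to\bC$, set
\[\lambda(g,g')=\det\Big(\frac{f(g)+f(g')}{2},\ y(g')-y(g)\Big),\qquad \area_{f,y}(\sigma)=\sum_{i=1}^k\lambda(g_{i-1},g_i).\]
Since $\lambda$ is antisymmetric, $\area_{f,y}$ extends linearly to $1$-chains.
It is $\bR$-bilinear in $(f,y)$.
On cycles it does not change when a constant is added to $f$, and summation by parts gives $\area_{f,y}=\area_{y,f}$.

\begin{defn}
The pair $(f,y)$ is \textbf{thin} if for every finite $S\subseteq G$ there is $L$ such that $|\area_{f,y}(\sigma)|\le L\cdot\len(\sigma)$ for all $S$-circuits $\sigma$.
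\end{defn}

The pull-back of a thin pair along a homomorphism is thin.
The next lemma is a special case of the isoperimetric criterion of \cite{Mil}; we include a proof.

\begin{lemma}\label{lem:criterion}
Let $u,z:G\to\bZ[\zeta]$ be homomorphisms.
If $(u,z)$ is thin, then the class of the cocycle $\alpha(g,h)=\det(u(g),z(h))$ is weakly bounded.
\end{lemma}
\begin{proof}
Fix a finite symmetric generating set $S$, with constant $L$.
Let $\Phi(g)$ be the infimum of $\area_{u,z}(\sigma)+L\cdot\len(\sigma)$ over all $S$-paths from $1$ to $g$.
It is finite, as one sees by closing up $\sigma$ with a fixed path from $g$ to $1$.
For $h\in S$, appending one step to a path gives
\[|\lambda(g,gh)+\Phi(g)-\Phi(gh)|\ \le\ L.\]
Since $\lambda(g,gh)=\alpha(g,h)+\frac12\alpha(h,h)$, the real cocycle $\alpha'=\alpha+\delta\Phi$ has $\alpha'(G,h)$ bounded for $h\in S$.
The identity $\alpha'(g,hh')=\alpha'(g,h)+\alpha'(gh,h')-\alpha'(h,h')$ extends this to all $h\in G$.
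\end{proof}

\paragraph{Two lemmas on Lipschitz functions}
Functions on a group are called Lipschitz if they are Lipschitz for a left-invariant word metric.
We say that a function is \textbf{bounded along} a subgroup $P$ if its images of the cosets $gP$ have uniformly bounded diameter.

\begin{lemma}\label{lem:relhyp}
Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_r$, and let $f,y:G\to\bC$ be Lipschitz.
Suppose that, for each $i$, at least one of $f,y$ is bounded along $P_i$.
Then $(f,y)$ is thin.
\end{lemma}
\begin{proof}
We may assume that $S$ generates $G$.
By Osin's definition of relative hyperbolicity \cite{Osi06}, there are a constant $K$ and a finite set $R$ of relators, in the alphabet $S\sqcup P_1\sqcup\dots\sqcup P_r$, with the following property.
The label of an $S$-circuit $\sigma$ of length $k$ equals, in $F(S)*P_1*\dots*P_r$, a product of at most $Kk$ conjugates of elements of $R^{\pm1}$.

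Words that are equal in this free product differ by free reductions and by relations inside a single $P_i$.
Hence, among the $1$-cycles of the Cayley graph for the enlarged alphabet, we have
\[\sigma\ =\ \rho+\sum_Q c_Q.\]
Here $\rho$ is a signed sum of at most $Kk$ translates of relator circuits, $Q$ runs over the cosets $gP_i$, and $c_Q$ is a cycle made of edges of $Q$ with labels in $P_i$.
No such edge occurs in $\sigma$, so all the edges of the $c_Q$ cancel against edges of $\rho$.
Therefore $\sum_Q\|c_Q\|_1\le K'k$ for a constant $K'$, and the $c_Q$ only involve the finitely many labels that occur in $R^{\pm1}$.

A translate of a relator circuit has uniformly bounded area: subtract from $f$ its value at one vertex, and use the Lipschitz conditions.
For $c_Q$, we may assume by symmetry that $f$ is the function bounded along $P_i$.
Subtracting from $f$ one of its values on $Q$, we see that each edge of $c_Q$ contributes a uniformly bounded amount.
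The total area is thus at most a constant times $k$.
\end{proof}

We write $\bB^m$ for complex hyperbolic space, scaled to have curvature at most $-1$.
The next lemma uses integration along geodesics, in the manner of Barge and Ghys \cite{BG}.
It is closely related to the extension theorem for quasimorphisms of Hull and Osin \cite{HO}.

\begin{lemma}\label{lem:split}
Let $\Lambda<PU(2,1)$ be a cocompact lattice, and let $\cF_1,\cF_2$ be locally finite $\Lambda$-invariant families of complex lines in $\bB^2$, with no line in common.
Let $\Lambda$ act on $\bC$ by isometries, and set $t(g)=g\cdot0$.
Then $t=q_1+q_2$, where $q_j:\Lambda\to\bC$ is Lipschitz and is bounded along $\Stab(\ell)$ for every $\ell\in\cF_j$.
\end{lemma}
\begin{proof}
Choose a smooth equivariant map $T:\bB^2\to\bC$.
Distinct complex lines share no unit tangent vector.
So there is a smooth $\Lambda$-invariant function $\chi$ on the unit tangent bundle, with $\chi(-v)=\chi(v)$, which equals $0$ on vectors tangent to lines of $\cF_1$ and $1$ on vectors tangent to lines of $\cF_2$.
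The function $F(v)=\chi(v)\,dT(v)$ is odd, and by cocompactness it is bounded and Lipschitz.
Let $Q(a,a')$ be its integral along the geodesic from $a$ to $a'$.

The quantity $Q(a,a')+Q(a',a'')+Q(a'',a)$ is uniformly bounded.
Indeed, cut the sides of the triangle into six segments so that the two segments at each vertex have the same length.
At distance $r$ from the cut points, the unit tangent vectors of two such segments, both pointing away from the vertex, are at distance $O(e^{-r})$.
The two segments are traversed in opposite directions and $F$ is odd and Lipschitz, so their contributions cancel up to a bounded error.

Fix $o\in\bB^2$, and set $q_1(g)=Q(o,go)$ and $q_2=t-q_1$.
Then $q_1(g')-q_1(g)=Q(go,g'o)+O(1)$, so both functions are Lipschitz.
If $g'\in g\,\Stab(\ell)$, then $go$ and $g'o$ lie at distance $d(o,\ell)$ from points $a,a'$ of the line $g\ell$.
Hence $q_1(g')-q_1(g)=Q(a,a')+O(1)$, with an error depending only on $\ell$.
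If $\ell\in\cF_1$, then $Q(a,a')=0$.
If $\ell\in\cF_2$, then $Q(a,a')=T(a')-T(a)=t(g')-t(g)+O(1)$.
\end{proof}

\section{A weakly bounded but not bounded class of type \texorpdfstring{$(1,1)$}{(1,1)}}\label{sec:example}

In Subsection \ref{sec:groups} we introduce three quotients of mapping class groups, and in Subsection \ref{sec:variety} a projective variety $V$ whose fundamental group $G$ maps to them.
The class $[\alpha]\in H^2(G;\bZ)$ is defined there as well.
We show that it is not bounded in Subsection \ref{sec:unbounded}, and that it is weakly bounded in Subsections \ref{sec:area} and \ref{sec:wb}.

\subsection{Construction of the groups}\label{sec:groups}

Let $\cM_k$ be the moduli space of $k$ distinct labeled points in $\bP^1$, and let $\PMod_k=\pi_1(\cM_k)$ be the pure mapping class group.
We call the points $p_0,\dots,p_4$ in $\cM_5$, and $p_0,\dots,p_5$ in $\cM_6$.
The \textbf{type} of an essential simple closed curve $\gamma$ is the partition of the labels that it induces; we specify it by one of its two parts, or by their sizes.
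We denote by $T_\gamma$ the Dehn twist, which is central in the stabilizer of $\gamma$.

We recall some standard facts.
The Deligne--Mumford compactification $\ol\cM_k$ has a normal crossing boundary, with one component for each type.
The local fundamental group of $\cM_k$ at a boundary point is generated by the twists along a multicurve.
A tubular neighborhood of a boundary component, intersected with $\cM_k$, carries the stabilizer of a curve of the corresponding type.
Forgetting some points sends $T_\gamma$ to the twist along the image of $\gamma$ if this is still essential, and to $1$ otherwise.

\paragraph{Four points}
Let $\cro(a,b,c,d)$ be the image of $d$ under the M\"obius transformation taking $a,b,c$ to $0,1,\infty$.
This identifies $\cM_4$ with $\bP^1\setminus\{0,1,\infty\}$.
The twists are the loops around the punctures, and the stabilizer of a curve is generated by its twist.
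The quotient of $\PMod_4$ by the cubes of all twists is the Euclidean triangle group
\[\Delta=\bZ[\zeta]\rtimes\langle\zeta\rangle,\]
which acts on $\bC$ by isometries.
We set $E=\bC/\bZ[\zeta]$, and we denote by $\varpi:E\to\bP^1=\bC/\Delta$ the triple cover, totally ramified over $0,1,\infty$.

\paragraph{Five points}
We use the following theorem of Deligne and Mostow \cite{DM}.
Give the $k$ points weights $\mu_i\in(0,1)$ with sum $2$, and suppose that $n_{ij}=(1-\mu_i-\mu_j)^{-1}$ is an integer whenever $\mu_i+\mu_j<1$.
Consider the moduli space of configurations in which every point of $\bP^1$ carries total weight less than $1$.
Then this space, with orbifold order $n_{ij}$ along $\{p_i=p_j\}$, is the quotient of $\bB^{k-3}$ by a lattice.
The cusps correspond to the partitions of the labels into two sets of weight $1$.

For the weights $(4,5,5,5,5)/12$, the space is all of $\ol\cM_5$.
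We get a cocompact lattice $\Lambda<PU(2,1)$, which is the quotient of $\PMod_5$ by the fourth powers of the twists of type $\{0,i\}$ and the sixth powers of the other twists.
Each twist acts as a non-trivial complex reflection.
Its mirror is a complex line lying over the corresponding boundary component, so mirrors of different types are distinct.

\paragraph{Six points}
For a multiple $N$ of $12$, let $\Gamma$ be the quotient of $\PMod_6$ by the $12$-th powers of the twists of type $2|4$ and the $N$-th powers of the twists of type $3|3$.
For $0\le i<k\le4$, fix a curve $\gamma_{ik}$ of type $\{i,k,5\}$, and let $P_{ik}<\Gamma$ be the image of its stabilizer.

\begin{prop}\label{prop:relhyp}
For a suitable $N$, the group $\Gamma$ is hyperbolic relative to the ten subgroups $P_{ik}$.
\end{prop}

Behrstock, Hagen, Martin and Sisto \cite{BHMS} proved a closely related result in genus two, using hierarchical hyperbolicity.
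We give a proof of the version we need by a different method.

\begin{proof}
Let $\Gamma_3$ and $\Gamma_{12}$ be the quotients of $\PMod_6$ by the third, respectively twelfth, powers of the twists of type $2|4$.
By the theorem of Deligne and Mostow with all weights equal to $1/3$, the group $\Gamma_3$ is a lattice acting on $\bB^3$.
The quotient is $\ol\cM_6$ with the ten disjoint boundary components of type $3|3$ removed, and there is one cusp for each of them.
The preimage of $\cM_6$ is the complement of a locally finite union $\cH$ of mirrors, whose meridians are the cubes of the twists.
Mirrors that meet belong to commuting reflections, so they are orthogonal.

The cover of $\cM_6$ with deck group $\Gamma_{12}$ is the cover of $\bB^3\setminus\cH$ defined by the normal closure of the fourth powers of the meridians.
Let $\widehat\bB$ be its metric completion.
Winding numbers modulo $4$ around the individual mirrors show that $\widehat\bB\to\bB^3$ is locally of the form
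\[(w_1,w_2,w_3)\ \longmapsto\ (w_1^4,\dots,w_r^4,w_{r+1},\dots,w_3).\]
So $\widehat\bB$ is a proper length space.
It is simply connected, because the fundamental group of the complement of the ramification locus is normally generated by the meridians of that locus.
A ramified cover of this local form, over a locally finite family of mutually orthogonal totally geodesic submanifolds of codimension two in a manifold of curvature at most $-1$, is locally CAT($-1$); see \cite{Gro87,All}.
By the Cartan--Hadamard theorem, $\widehat\bB$ is CAT($-1$).

Choose a $\Gamma_3$-invariant family of disjoint open horoballs in $\bB^3$ with cocompact complement.
If a mirror meets one of these horoballs $O$, then its reflection preserves $O$, so the mirror is asymptotic to the center of $O$.
The geodesic flow towards the center therefore preserves $O\cap\cH$, and it lifts to each component $\widehat O$ of the preimage of $O$.
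The lifted flow lines are geodesic rays, and two of them starting on the same level get arbitrarily close.
They thus define a point at infinity of $\widehat\bB$, whose Busemann function restricts on $\widehat O$ to the lift of the Busemann function of $O$.
As horoballs are connected, $\widehat O$ is a horoball.

Hence $\Gamma_{12}$ acts properly on a proper CAT($-1$) space, and cocompactly on the complement of an invariant family of disjoint horoballs.
By Gromov's definition, which is equivalent to Osin's \cite{Hru}, it is hyperbolic relative to the stabilizers of these horoballs.
The cusp neighborhoods and the punctured tubular neighborhoods of a boundary component of type $3|3$ form two neighborhood bases of the same end.
So the peripheral subgroups are the images of the stabilizers of the curves $\gamma_{ik}$.

Finally, we apply the Dehn filling theorem \cite[Theorem 1.1]{Osi07}.
It provides a finite set of non-trivial elements such that, if we kill normal subgroups of the peripheral subgroups that avoid this set, then the quotient is hyperbolic relative to the images of the peripheral subgroups.
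The central subgroups $\langle T_{\gamma_{ik}}^N\rangle$ avoid this set when $N$ is sufficiently divisible.
\end{proof}

We fix such an $N$ from now on.
All the exponents were chosen so that the forgetful maps descend to homomorphisms
\[\pi:\Gamma\to\Lambda,\qquad \tau:\Lambda\to\Delta,\qquad \eta_1,\eta_2:\Gamma\to\Delta.\]
Here $\pi$ forgets $p_5$ and $\tau$ forgets $p_0$, while $\eta_1$ retains $(p_0,p_1,p_2,p_5)$ and $\eta_2$ retains $(p_0,p_3,p_4,p_5)$.

\subsection{Construction of the variety and of the cohomology class}\label{sec:variety}

Consider the surface
\[B^\circ\ =\ \{(p,u)\in\cM_5\times E\ :\ \cro(p_1,p_2,p_3,p_4)=\varpi(u)\}.\]
Normalizing $(p_1,p_2,p_3)=(0,1,\infty)$, we view it as a Zariski open subset of $E\times\bP^1$, with coordinates $(u,p_0)$.
For $b\in B^\circ$, define two finite subsets of $E$ by
\begin{align*}
F_1(b)&=\varpi^{-1}\{0,\ 1,\ \infty,\ \cro(p_0,p_1,p_2,p_3),\ \cro(p_0,p_1,p_2,p_4)\},\\
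F_2(b)&=\varpi^{-1}\{0,\ 1,\ \infty,\ \cro(p_0,p_3,p_4,p_1),\ \cro(p_0,p_3,p_4,p_2)\}.
\end{align*}
A point $z\notin F_1(b)$ determines a sixth point $p_5$, distinct from the other five, by the equation $\cro(p_0,p_1,p_2,p_5)=\varpi(z)$.
Likewise, a point $z\notin F_2(b)$ determines one by $\cro(p_0,p_3,p_4,p_5)=\varpi(z)$.

Put $j(0)=1$ and $j(k)=2$ for $k=1,\dots,7$.
Writing $z_0=z_1+\dots+z_7$, we define
\[W\ =\ \{(b,z_1,\dots,z_7)\in B^\circ\times E^7\ :\ z_k\notin F_{j(k)}(b)\text{ for }k=0,\dots,7\}.\]
This is a smooth connected quasi-projective variety.
For each $k$, the sixth point determined by $z_k$ gives a morphism $r_k:W\to\cM_6$, and all the $r_k$ lie over the same morphism $W\to\cM_5$.

Following Hirzebruch \cite{Hir}, we pass to an abelian cover before compactifying.
Let $W'\to W$ be the finite cover corresponding to the kernel of $\pi_1(W)\to H_1(W;\bZ/N)$.
Let $V$ be a smooth projective compactification of $W'$, and set $G=\pi_1(V)$.

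\begin{lemma}\label{lem:extend}
For each $k$, the homomorphism $\pi_1(W')\to\Gamma$ induced by $r_k$ factors through a homomorphism $\rho_k:G\to\Gamma$.
\end{lemma}
\begin{proof}
The map $\pi_1(W')\to G$ is onto, and its kernel is normally generated by the meridians of the divisors in $V\setminus W'$.
The rational map $V\dashrightarrow\ol\cM_6$ given by $r_k$ is regular at a general point of each of these divisors.
So a meridian is sent to a product $\prod T_\gamma^{n_\gamma}$ of twists along the curves of a multicurve, possibly empty.
By the definition of $W'$, this product vanishes in $H_1(\cM_6;\bZ/N)$.

Complete the multicurve to a pants decomposition, and fix one of its curves $\gamma$.
The two pairs of pants adjacent to $\gamma$ have four other ends.
Choose one marked point behind each of these ends, and forget the remaining points.
Then $T_\gamma$ becomes a loop around a puncture of $\cM_4$, which has order $N$ in $H_1(\cM_4;\bZ/N)$, and the other twists become trivial.
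So $N$ divides every $n_\gamma$, and the product is trivial in $\Gamma$.
\end{proof}

The fibers of $\cM_6\to\cM_5$ are connected, and we join the images of the basepoint under the various $r_k$ inside a fiber.
Then $\rho=\pi\circ\rho_k:G\to\Lambda$ does not depend on $k$.

Rational maps from a smooth variety to an elliptic curve are regular, so $u,z_0,\dots,z_7$ extend to morphisms $V\to E$.
We use the same letters for the induced homomorphisms $G\to\bZ[\zeta]$, and we define
\[\alpha(g,h)\ =\ \det(u(g),z_0(h)).\]
Let single and double primes denote the coordinates in the basis $(1,\zeta)$.
On $V$, the class $[\alpha]$ is represented by the form
\[\theta\ =\ du'\wedge dz_0''-du''\wedge dz_0'\ =\ (u+z_0)^*\nu-u^*\nu-z_0^*\nu,\]
where $\nu$ is the flat area form of total area $1$ on $E$.
The last expression shows that $[\alpha]$ is the first Chern class of a holomorphic line bundle $\mathcal A$ on $V$.

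\subsection{The cohomology class is not bounded}\label{sec:unbounded}

Let $B$ be an iterated blow-up of $E\times\bP^1$, at points outside $B^\circ$, on which the four cross-ratios defining $F_1$ and $F_2$ become morphisms to $\bP^1$.
The sets $F_j(b)$ are then defined for all $b\in B$, and vary continuously.
The map $u_*:H_1(B;\bZ)\to H_1(E;\bZ)=\bZ[\zeta]$ is an isomorphism.

Choose general points $h_1,\dots,h_7\in E$, and set $h_0=h_1+\dots+h_7$.
The eight horizontal circles $\delta_k=h_k+\bR/\bZ$ are then pairwise disjoint, and they avoid the three ramification points of $\varpi$.
For $k=0,\dots,7$, consider the open set
\[U_k\ =\ \{b\in B\ :\ \delta_k\cap F_{j(k)}(b)=\emptyset\}.\]
Besides the ramification points, $F_2(b)$ has at most six elements.
Hence $U_1,\dots,U_7$ cover $B$.

\begin{lemma}\label{lem:cycles}
There are a finite oriented graph $\Theta$, a piecewise smooth map $\beta:\Theta\to B^\circ$ and integral $1$-cycles $c_0,\dots,c_7$ on $\Theta$ such that:
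\begin{enumerate}[label=(\roman*)]
\item $c_0=c_1+\dots+c_7$ and $u_*\beta_*[c_0]=\zeta$;
\item $\beta$ maps the support of $c_k$ into $U_k$, for every $k$;
\item $h_k\notin F_{j(k)}(\beta(w))$ for every $k$ and every point $w\in\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_1,C_2\subset B$ be the strict transforms of the curves $\{p_0=p_1\}$ and $\{p_0=p_3\}$.
Each is mapped isomorphically onto $E$ by $u$.
We have $\cro(a,b,c,d)\to\infty$ when $a\to b$ and $b,c,d$ are distinct.
So, along $C_j$, the set $F_j(b)$ consists only of the three ramification points.
In particular $C_1\subset U_0$ and $C_2\subset U_1$.

Choose singular cycles $a_j$ in $C_j$ with $u_*[a_j]=\zeta$.
They are homologous in $B$.
After repeated barycentric subdivision we can write
\[a_1\ =\ a_2+\partial\sigma_1+\dots+\partial\sigma_7,\]
with $\sigma_k$ a singular $2$-chain in $U_k$.
Set $c_0=a_1$, $c_1=a_2+\partial\sigma_1$, and $c_k=\partial\sigma_k$ for $k\ge2$.
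Let $\Theta$ be the graph whose edges are the singular $1$-simplices occurring in these cycles, with its natural map to $B$.
Then (i) and (ii) hold, and they persist under small perturbations of the map.
The points $b$ which lie outside $B^\circ$, or for which some $h_k$ belongs to $F_{j(k)}(b)$, form a proper algebraic subset of $B$.
It has real codimension at least two, so a general perturbation $\beta$ avoids it.
\end{proof}

\begin{prop}\label{prop:unbounded}
The class $[\alpha]\in H^2(G;\bZ)$ is not bounded.
\end{prop}
\begin{proof}
Let $\Sigma$ be the closed oriented surface obtained by gluing a cylinder $e\times\bR/\bZ$ for each edge $e$ of $\Theta$ and a sphere with holes for each vertex, according to the incidences of $\Theta$.
For every $n\ge1$ we define a map $\psi_n:\Sigma\to W$.

Let $c_k(e)$ be the coefficient of $e$ in $c_k$.
On the cylinder of $e$, we send $(w,x)$ to the point with coordinates
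\[b=\beta(w),\qquad z_k=h_k+n\,c_k(e)\,x\qquad(k=0,\dots,7).\]
These satisfy \eqref{eq:sum} by Lemma \ref{lem:cycles}(i).
They define a point of $W$: use (ii) when $c_k(e)\ne0$, and (iii) when $c_k(e)=0$.

For a vertex $w$, consider the points with $b=\beta(w)$ and $z_k=h_k+x_k$, where $x_k\in\bR/\bZ$, $x_0=x_1+\dots+x_7$, and $x_k=0$ unless $w$ is in the support of $c_k$.
They form a connected torus $T_w$, possibly reduced to a point, which lies in $W$ for the same reasons.
The ends of the cylinders at $w$ are loops in $T_w$.
Their oriented sum is zero in $H_1(T_w;\bZ)=\pi_1(T_w)$, because each $c_k$ is a cycle.
So we can extend $\psi_n$ over the sphere with holes at $w$, with values in $T_w$.

The form $\theta$ is defined on $W$.
It vanishes on each $T_w$, where $u$ is constant, and on the cylinder of $e$ it pulls back to $-n\,c_0(e)\,du''\wedge dx$.
Therefore
\[\Big|\int_\Sigma\psi_n^*\theta\Big|\ =\ n\,\Big|\int_{\beta_*c_0}du''\Big|\ =\ n.\]
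Let $d$ be the degree of $W'\to W$.
Pulling this cover back along $\psi_n$, we get a closed surface of simplicial volume $d\|\Sigma\|$, mapped to $W'\subset V$, on which $\theta$ has integral $\pm dn$.
For large $n$ this is incompatible with \eqref{eq:surface}.
\end{proof}

\subsection{Thin pairs on the group \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:area}

The action of $\Delta$ on $\bC$ gives Lipschitz functions
\[t:\Lambda\to\bC,\quad t(g)=\tau(g)\cdot0,\qquad\qquad y_j:\Gamma\to\bC,\quad y_j(g)=\eta_j(g)\cdot0.\]
Let $\cF_2$ consist of the mirrors of types $\{0,3\}$ and $\{0,4\}$ in $\bB^2$, and let $\cF_1$ consist of the mirrors of the other eight types.
Write $t=q_1+q_2$ as in Lemma \ref{lem:split}.

\begin{prop}\label{prop:thin}
For $j=1,2$ and for all constants $\epsilon,\epsilon'\in\bC$, the pair $(\epsilon\, q_j\circ\pi,\ \epsilon' y_j)$ is thin.
\end{prop}
\begin{proof}
By Lemma \ref{lem:relhyp} and Proposition \ref{prop:relhyp}, it suffices to show that one of $q_j\circ\pi$ and $y_j$ is bounded along each $P_{ik}$.
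We use two observations.
\begin{itemize}
\item The group $\pi(P_{ik})$ centralizes a reflection of type $\{i,k\}$, so it stabilizes its mirror.
Hence $q_2\circ\pi$ is bounded along $P_{03}$ and $P_{04}$, and $q_1\circ\pi$ is bounded along the other eight subgroups.
\item If $\gamma_{ik}$ remains essential when only four of the points are retained, then the corresponding image of $P_{ik}$ in $\Delta$ is finite.
The corresponding orbit function is then bounded along $P_{ik}$.
\end{itemize}

Take $j=1$.
By the first observation, only $P_{03}$ and $P_{04}$ need attention.
The curves $\gamma_{03}$ and $\gamma_{04}$ separate $\{p_0,p_5\}$ from $\{p_1,p_2\}$, so $y_1$ is bounded along these two subgroups.

Take $j=2$.
The first observation deals with $P_{03}$ and $P_{04}$.
The curves $\gamma_{01}$ and $\gamma_{02}$ separate $\{p_0,p_5\}$ from $\{p_3,p_4\}$, so $y_2$ is bounded along $P_{01}$ and $P_{02}$.
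Finally, if $1\le i<k\le4$, then $\gamma_{ik}$ splits $\{p_1,p_2,p_3,p_4\}$ into two pairs.
So $t\circ\pi$ is bounded along $P_{ik}$.
The same is true of $q_1\circ\pi$, and hence of their difference $q_2\circ\pi$.
\end{proof}

\subsection{The cohomology class is weakly bounded}\label{sec:wb}

\begin{prop}\label{prop:wb}
The class $[\alpha]\in H^2(G;\bZ)$ is weakly bounded.
\end{prop}
\begin{proof}
By construction, the composition of $r_k$ with the forgetful map $\cM_6\to\cM_4$ defining $\eta_{j(k)}$ is $\varpi\circ z_k$.
So $\eta_{j(k)}\circ\rho_k$ is conjugate in $\Delta$ to the homomorphism $z_k:G\to\bZ[\zeta]<\Delta$, the conjugation being due to the choice of basepoints.
Similarly, $\tau\circ\rho$ is conjugate to $u$.
Conjugation acts on $\bZ[\zeta]$ by cube roots of unity.
Thus, for suitable cube roots of unity $\epsilon,\epsilon_k$, we have
\[u\ =\ \epsilon\,t\circ\rho,\qquad z_k\ =\ \epsilon_k\,y_{j(k)}\circ\rho_k.\]
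Set $u_j=\epsilon\,q_j\circ\rho$, so that $u=u_1+u_2$.
Since $\rho=\pi\circ\rho_k$, each pair $(u_{j(k)},z_k)$ is the pull-back along $\rho_k$ of a pair as in Proposition \ref{prop:thin}, and is therefore thin.
By bilinearity and \eqref{eq:sum},
\[\area_{u,z_0}\ =\ \area_{u_1,z_0}+\area_{u_2,z_0}\ =\ \area_{u_1,z_0}+\sum_{k=1}^7\area_{u_2,z_k}.\]
So $(u,z_0)$ is thin, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{A K\"ahler hyperbolic model}\label{sec:kahler}

We now make our class ample by adding a bounded class to it.
This requires a change of variety, which we perform with the Lefschetz hyperplane theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n\ge2$.
Let $Z$ be a product of $m=2n+3$ curves of genus two.
Its canonical bundle is ample, and $c_1(K_Z)\in H^2(\pi_1(Z);\bZ)$ is bounded, being a sum of pull-backs of classes on hyperbolic surfaces.

Embed $V\times Z$ in a projective space, and let $X'$ be its intersection with $r=\dim V+m-n-1$ general hyperplanes.
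By the theorems of Bertini and Lefschetz, $X'$ is smooth and connected of dimension $n+1$, and $\pi_1(X')=G\times\pi_1(Z)$.

The projection $X'\to Z$ is injective.
Indeed, the pairs of distinct points of $V\times Z$ with the same image in $Z$ form a variety of dimension $2\dim V+m$.
Containing a given pair imposes $2r=2\dim V+m+1$ independent conditions on the $r$ hyperplanes, so general hyperplanes contain no such pair.
Hence $X'\to Z$ is finite, and the pull-back of $K_Z$ to $X'$ is ample.
It follows that the line bundle
\[\mathcal L\ =\ (\mathcal A\boxtimes K_Z^{\otimes k})|_{X'}\]
is ample for large $k$.
Its first Chern class is
\[x\ =\ [\alpha]+k\,c_1(K_Z)\ \in\ H^2(G\times\pi_1(Z);\bZ).\]
This class is weakly bounded by Proposition \ref{prop:wb}.
Its restriction to $G$ is $[\alpha]$, so it is not bounded by Proposition \ref{prop:unbounded}.

For large $l$, the bundle $\mathcal L^{\otimes l}\otimes K_{X'}^{-1}$ is very ample.
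Let $X\subset X'$ be a smooth divisor in its linear system.
Since $\dim X=n\ge2$, the Lefschetz theorem gives $\pi_1(X)=\pi_1(X')$.
By adjunction, $K_X=\mathcal L^{\otimes l}|_X$.
So $K_X$ is ample, and $c_1(K_X)=lx$ is weakly bounded but not bounded.
\end{proof}

\begin{rmk}\label{rmk:limits}
The group $\pi_1(X)$ contains $\pi_1(Z)$, which has cohomological dimension $2m>2n$, so $X$ is not aspherical.
The pull-back of $c_1(K_Z)$ is a bounded K\"ahler class on $X$.
\end{rmk}

\section{A 4-dimensional nonpositively curved model}\label{sec:npc}

The manifold of Theorem \ref{thm:npc} is a generalized graph manifold in the sense of Buyalo and Kobel'skii \cite{BK}.
The role of \eqref{eq:sum} is now played by the relation $1+\zeta+\zeta^2=0$.

Let $P$ be a pair of pants with a smooth metric of nonpositive curvature, which is a product on a collar of the boundary, and whose boundary components $\partial_0,\partial_1,\partial_2$ all have length $\sqrt3/2$.
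Such a metric is obtained from a hyperbolic one by making the warping function convex and constant near the boundary, and rescaling.
Let $\pi_1(P)$ act on the flat torus $E$ so that $\partial_j$ translates by $\zeta^j/2$.
This is possible because these three vectors sum to zero.
The manifold $Y=(\ot P\times E)/\pi_1(P)$ is nonpositively curved, and has three flat boundary tori with product collars.

Fix a tripod in $P$ joining the three boundary components, and trivialize the flat bundle $Y\to P$ over it.
On the $j$-th boundary torus we use coordinates $(x,y,w)$, where $\zeta^j(x+iy)$ is the fiber coordinate and $w$ is arc length along $\partial_j$.
We place the origin at the point $0\in E$ over the endpoint of the tripod.
The torus is the quotient of $\bR^3$ by the lattice spanned by
\[(1,0,0),\qquad \big(\tfrac12,\tfrac{\sqrt3}2,0\big),\qquad \big(\tfrac12,0,\tfrac{\sqrt3}2\big),\]
so exchanging $y$ and $w$ is an isometry.
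Take two copies $Y_-,Y_+$ of $Y$, and for each $j$ glue their $j$-th boundary tori by this isometry.
The result is a closed smooth $4$-manifold $M$ of nonpositive sectional curvature.

On the collar of the $0$-th boundary torus of $Y_-$, let $\chi$ be a smooth function of the distance from the boundary, equal to $1$ near the boundary and to $0$ near the other end.
We define $\omega=2\,d\chi\wedge dx$ on this collar, and extend it by zero.
As $2\,dx$ has integer periods, $\omega$ represents an integral class.

\begin{prop}\label{prop:npc-unbounded}
The class of $\omega$ is not bounded.
\end{prop}
\begin{proof}
Fix $n\ge1$.
In the fiber over the center of the tripod, the three straight loops of classes $n,n\zeta,n\zeta^2$ bound a map of a pair of pants.
Carry the loop $n\zeta^j$ along the $j$-th leg.
It arrives at the loop $s\mapsto(ns,0,0)$ of the $j$-th boundary torus, which is fixed by the gluing isometry.
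Doing this in both $Y_-$ and $Y_+$, we get a map from the surface of genus two to $M$ on which $\omega$ has integral $\pm2n$.
We conclude by \eqref{eq:surface}.
\end{proof}

To find a bounded primitive, we will twice push an error to infinity along a trivalent tree, halving it at each step.
This is a standard use of non-amenability, as in \cite{BW}, and it takes the place of the coloring of the Bass--Serre tree in \cite{AM}.

\begin{lemma}\label{lem:pants}
For $j=0,1,2$ there is a smooth function $f_j$ on $\ot P$, with bounded differential, such that $df_j=dw$ on the collars lying over $\partial_j$ and $df_j=0$ on the other collars.
\end{lemma}
\begin{proof}
Cut $P$ into two hexagons along three seams.
This tiles $\ot P$ by hexagons, with dual graph a trivalent tree.
The increments of $f_j$ along the boundary sides are prescribed and bounded.
We choose increments along the seams so that the sum around every hexagon is zero.
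Start from one hexagon and move outwards.
Each new hexagon has one seam already assigned, and we divide the required correction equally between the other two.
The absolute values obey a recursion $a'\le a/2+\mathrm{const}$, so they stay bounded.

This defines $f_j$ on the vertices of the tiling, with bounded increments along all sides.
On slightly enlarged collars, extend it as an affine function of $w$ with the prescribed slope.
Then interpolate between these functions and the values at the vertices, using a $\pi_1(P)$-equivariant partition of unity.
At each point the values being interpolated differ by a bounded amount, so the differential is bounded.
\end{proof}

\begin{prop}\label{prop:npc-wb}
The form $\omega$ is $\ot d$(bounded).
\end{prop}
\begin{proof}
The decomposition of $M$ is dual to the graph with two vertices and three edges.
Let $\mathcal T$ be the universal cover of this graph.
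It is a trivalent tree, with vertices labeled by signs and edges labeled by $j\in\{0,1,2\}$.
The space $\ot M$ is a union of copies of $\ot P\times\bC$, each lying over a vertex of $\mathcal T$.

We first choose uniformly bounded real linear forms $\ell_v:\bC\to\bR$, one for each vertex, such that for every edge with label $j$ and endpoints $v_-,v_+$ we have
\begin{equation}\label{eq:jump}
\ell_{v_+}(\zeta^j)-\ell_{v_-}(\zeta^j)\ =\ \begin{cases}2&\text{if }j=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Start with the zero form at one vertex and move outwards.
When we reach $v$ through an edge with label $j$, equation \eqref{eq:jump} prescribes $m_v=\ell_v(\zeta^j)$, and we set $\ell_v(\xi)=m_v\operatorname{Re}(\zeta^{-j}\xi)$.
This form takes the value $-m_v/2$ on the other two cube roots of unity.
So $|m_{v'}|\le|m_v|/2+2$ at the next vertex $v'$, and all the $|m_v|$ are at most $4$.

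Let $v(j)$ be the neighbor of $v$ along the edge with label $j$.
On each copy of $\ot P\times\bC$ lying over $v$, consider the closed form
\[\beta_v\ =\ d\ell_v+\sum_{j=0}^2\ell_{v(j)}(i\zeta^j)\,df_j.\]
These forms are uniformly bounded.
On a collar of type $j$, we have
\[\beta_v\ =\ \ell_v(\zeta^j)\,dx+\ell_v(i\zeta^j)\,dy+\ell_{v(j)}(i\zeta^j)\,dw.\]
The gluing exchanges $y$ and $w$, so the last two terms agree with those of the adjacent copy.
By \eqref{eq:jump}, the forms therefore match across the walls of types $1$ and $2$, and they jump by $2\,dx$ across the walls of type $0$.
Adding $2\chi\,dx$ on the collars of type $0$ on the negative side, we obtain a smooth bounded $1$-form on $\ot M$ whose differential is the lift of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:npc}]
The manifold $M$ is aspherical, so $[\omega]$ comes from a class in $H^2(\pi_1(M);\bZ)$.
By Propositions \ref{prop:npc-unbounded} and \ref{prop:npc-wb} and Lemma \ref{lem:dictionary}, this class is weakly bounded but not bounded.
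For $n>4$, take the product of $M$ with a flat torus.
The pull-back of the class is weakly bounded, and it is not bounded because it restricts to the original class on $M$.
\end{proof}

\end{document}
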